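\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{{\mathcal P}_{+}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\pf}{\noindent{\bf Proof}\ }
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algorithm}{PDP Algorithm}

\begin{document}
\title{Piecewise Deterministic Unravellings in Krein Spaces\\ and the Attractor of Quantum Jumps on the Poincar\'e Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which linear master equations in a finite-dimensional space with indefinite metric are averages of Markov processes on pure states of positive norm. For a purely quantum system every Lindblad equation is such an average, with no condition on its jump operators, and the process can be taken piecewise deterministic. We also prove Jadczyk's conjecture on the invariant measure of quantum jumps on the Poincar\'e disk, and extend it to complex hyperbolic space of any dimension. Apart from degenerate cases, the measure on the disk is absolutely continuous.
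\end{abstract}

\section{Introduction}
A master equation describes an ensemble. To describe an individual quantum system one looks for an {\em unravelling}, a Markov process on pure states whose average solves the equation. In a Hilbert space every Lindblad equation has a piecewise deterministic unravelling, and the Event Enhanced Quantum Theory of Blanchard and Jadczyk \cite{BJ} reads its jumps as events in a classical system coupled to the quantum one. In Ref.~\cite{J} Jadczyk carried the jump algorithm over to Krein spaces. He showed that its probabilities are positive if all jump operators preserve the cone of non-negative vectors, and stated that the resulting piecewise deterministic process (PDP) reproduces the semigroup. On the basis of simulations he also conjectured that the process driven by fuzzy projections on the Poincar\'e disk has a well defined invariant measure and attractor. The plots suggested that the attractor is a fractal.

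Our main result, Theorem \ref{main}, is a necessary and sufficient condition for an unravelling to exist. It covers every signature and every linear generator, of Lindblad form or not, and whenever the condition holds it supplies an explicit PDP. For a Lindblad equation without classical variables the condition always holds, so the restriction on the jump operators disappears. With classical variables it forces the rates of classical events to be independent of the quantum state. This corrects Theorem 2 of Ref.~\cite{J}: the semigroups considered there have an unravelling only if all non-zero jump operators are multiples of unitaries.

The algorithm of Ref.~\cite{J} still defines a Markov process, and the conjecture concerns that process. In Theorem \ref{erg} we prove the conjecture in signature $(1,l)$, for any Hamiltonian and any finite family of jump operators that map non-zero non-negative vectors to positive ones. The post-jump chain converges exponentially fast, and the stationary law in continuous time has an inverse square tail. Theorem \ref{disk} shows that on the disk, outside two degenerate cases, the measure is absolutely continuous and the attractor is the closure of its interior.

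We know of no later work that decides these questions. The closest results concern Hilbert spaces. There the rate operator \cite{D} unravels all positive trace preserving semigroups \cite{CSB,SCP}. With respect to an auxiliary Hilbert structure our equations do not preserve the trace, and for such equations Settimo et al.\ \cite{S} delete and clone trajectories. These methods do not address the sign of an indefinite form, which we must keep positive along every path. Uniqueness of invariant measures for quantum trajectories was proved by Benoist et al.\ \cite{BFPP1,BFPP2} under ergodicity and purification hypotheses, and absolute continuity for randomized measurements in Ref.~\cite{BLV}. In signature $(1,l)$ we need neither hypothesis. The general theorems on iterated function systems with place-dependent probabilities \cite{BDEG,KS,CK} assume contraction and continuity estimates. Our flow expands distances and reaches infinity in finite time, so obtaining such estimates is the main task.

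\section{States in an indefinite metric space}
Let $V=V_{(k,l)}$, $k,l\ge1$, be a complex space of dimension $n=k+l$ with a Hermitian form $\ip{\psi}{\phi}$ of signature $(k,l)$, antilinear in $\psi$. The adjoint $A^\star$ and the words {\em symmetric} and {\em unitary} refer to this form. Put $V_+=\{\psi:\ip\psi\psi\ge0\}$. Let ${\mathcal J}(V)$ be the set of symmetric unitaries $J$ for which $(\psi,\phi)=\ip{\psi}{J\phi}$ is positive definite. We fix one such $J$ and write $|\psi|$ and $\|A\|$ for its Hilbert and operator norms. The operator $\phi\mapsto\psi\ip\psi\phi$ is denoted by $\psi\psi^\star$.

\begin{defn}
We write $\rho\succeq0$ if $\ip{\phi}{\rho\phi}\ge0$ for all $\phi\in V$. A {\em state} is an operator $\rho\succeq0$ with $\tr\rho=1$. We set
\[
\pr=\{\psi\psi^\star:\ip\psi\psi=1\},\qquad h(\rho)=\tr(J\rho).
\]
\end{defn}
Note that $\rho\succeq0$ if and only if $\rho J$ is positive in the Hilbert sense, and that then $\|\rho\|\le h(\rho)$. On $\pr$ we have $h(\psi\psi^\star)=|\psi|^2\ge1$, and the sets $\{h\le R\}$ are compact. Below, $C$ denotes constants that depend only on the model and may change from line to line.

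The first of the next two lemmas is classical, cf.\ Ref.~\cite{Bo}. The second is a randomized form of the rank-one decomposition of Sturm and Zhang \cite{SZ}.

\begin{lem}\label{scalar}
If $A=A^\star$ and $\tr(AP)$ is bounded on $\pr$, then $A$ is a multiple of $I$.
\end{lem}
\pf We have $|\ip\psi{A\psi}|\le C\ip\psi\psi$ for positive vectors, so by continuity $\ip\psi{A\psi}=0$ for null vectors. Take $Ju=u$, $Jv=-v$, $|u|=|v|=1$. The vectors $u+e^{\ii\vartheta}v$ are null for all $\vartheta$, whence $\ip u{Av}=0$ and $\ip u{Au}=-\ip v{Av}$. The last number depends on neither $u$ nor $v$. Calling it $\lambda$, we get $A=\lambda I$. $\Box$

\begin{lem}\label{split}
For every state $\rho$ there is a finitely supported probability measure $\pi_\rho$ on $\pr$, Borel in $\rho$, with mean $\rho$ and carried by $\{h\le n\,h(\rho)\}$. In particular, the states form the convex hull of $\pr$.
\end{lem}
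\pf Let $B=(\rho J)^{1/2}$ be the Hilbert square root. Let $(e_j)$ be a Hilbert-orthonormal eigenbasis of $BJB$, chosen as a Borel function of $\rho$, and put $v_j=Be_j$. Then $\sum v_jv_j^\star=\rho$ and $\ip{v_i}{v_j}=0$ for $i\ne j$. With independent fair signs let $\chi=\sum\pm v_j$. We have $\ip\chi\chi=\tr\rho=1$, $\EE\,\chi\chi^\star=\rho$ and $|\chi|^2\le n\sum|v_j|^2=n\,h(\rho)$. Let $\pi_\rho$ be the law of $\chi\chi^\star$. $\Box$

\section{Semigroups that admit piecewise deterministic processes in $V_{(k,l)}$}
Let $\cS$ be a finite set of classical states. We use the picture dual to that of Ref.~\cite{J}. A {\em generator} is any real-linear map
\[
(L\rho)_\beta=\sum_{\alpha\in\cS}L_{\beta\alpha}\rho_\alpha
\]
on families $\rho=(\rho_\alpha)$ of symmetric operators such that $\sum_\beta\tr(L\rho)_\beta=0$. We identify $x=(P,\alpha)\in\pr\times\cS$ with the family having $P$ in place $\alpha$ and zeros elsewhere, and we put $h(\rho)=\sum_\alpha h(\rho_\alpha)$.

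\begin{defn}
An {\em unravelling} of $L$ is a time-homogeneous Markov process $x_t=(P_t,\alpha_t)$, $t\geq 0$, on $\pr\times\cS$ with right-continuous paths, such that $x_t$ is integrable and $\EE_x\,x_t=e^{tL}x$ for all $t$ and all initial points $x$.
\end{defn}

\begin{thm}\label{main}
For a generator $L$ the following are equivalent.
\begin{enumerate}
\item[(i)] $L$ has an unravelling.
\item[(ii)] $L$ has a piecewise deterministic unravelling with a smooth flow, finitely many jumps in bounded time intervals, total jump rate at most $Ch^2$, and $\EE_x\,h(x_t)^2\le e^{Ct}h(x)^2$.
\item[(iii)] The following two conditions hold.
\begin{enumerate}
\item[(a)] $\ip{\phi}{(L_{\alpha\alpha}P)\phi}\ge0$ whenever $\alpha\in\cS$, $P\in\pr$ and $P\phi=0$.
\item[(b)] For $\beta\ne\alpha$ there is a constant $\lambda_{\beta\alpha}\ge0$ such that, for every $P\in\pr$, the operator $L_{\beta\alpha}P$ is $\lambda_{\beta\alpha}$ times a state.
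\end{enumerate}
\end{enumerate}
If $\cS$ has one element, they are also equivalent to
\begin{enumerate}
\item[(iv)] $e^{tL}$ maps states to states for all $t\ge0$.
\end{enumerate}
\end{thm}

\pf Clearly (ii) implies (i).

{\em (i) implies (iii).} Let $x=(P,\alpha)$. Every component of $e^{tL}x=\EE_x\,x_t$ is $\succeq0$. Differentiating at $t=0$ gives (a), and gives $L_{\beta\alpha}P\succeq0$ for $\beta\ne\alpha$. Next,
\[
\PP_x(\alpha_t=\beta)=\tr(e^{tL}x)_\beta
\]
is linear in $P$ and lies in $[0,1]$. By Lemma \ref{scalar} it does not depend on $P$. Hence $\alpha_t$ is itself a Markov chain, with constant rates $\lambda_{\beta\alpha}=\tr L_{\beta\alpha}P\geq0$. This proves (b) when $\lambda_{\beta\alpha}>0$.

Suppose $\lambda_{\beta\alpha}=0$, and let $\sigma>0$ be the first exit time from $\alpha$. Almost surely $\alpha_{t\wedge\sigma}\ne\beta$. Since $\EE_x\|P_s\|\le h(e^{sL}x)$ is locally bounded, the Markov property shows that $x_t-\int_0^tLx_s\,ds$ is a right-continuous martingale. Optional stopping of its $\beta$ component gives
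\[
\EE_x\int_0^{t\wedge\sigma}h(L_{\beta\alpha}P_s)\,ds=0.
\]
The integrand is non-negative and right-continuous, so it vanishes at $s=0$. Thus $L_{\beta\alpha}P=0$, as (b) requires.

For one-element $\cS$, (i) implies (iv) by Lemma \ref{split}, and (iv) implies (a) by the same differentiation as above. It remains to show that {\em (iii) implies (ii)}.

\smallskip
{\em Step 1: a Lindblad form with bounded, state-dependent coefficients.} Fix $\alpha$ and $P=\psi\psi^\star\in\pr$, and write $h=h(P)$. Put
\[
M=L_{\alpha\alpha}P+\sum_{\beta\ne\alpha}\lambda_{\beta\alpha}P .
\]
Then $\tr M=0$ and $\|M\|\le Ch$. Let $E=PJ/h$, the Hilbert-orthogonal projection on $\psi$, and set
\[
W=(I-E)M(I-E)^\star,\qquad K=(I-\half E)MJ/h .
\]
The operator $W$ is the rate operator \cite{D,SCP} relative to the auxiliary Hilbert structure. Since $P(I-E)^\star=0$, condition (a) gives $W\succeq0$. Since $E^\star=JP/h$, we have $M=KP+PK^\star+W$. The function $P\mapsto K$ is smooth and bounded.

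Let $B=(WJ/h)^{1/2}$, fix a Hilbert-orthonormal basis $(e_j)$, and define $G_{ij}\phi=Be_i\,(e_j,\phi)$. These $n^2$ operators are bounded continuous functions of $P$. They satisfy $\sum G_{ij}PG_{ij}^\star J=hB^2=WJ$. Now replace each $G=G_{ij}$ by the two operators
\[
\frac{G}{\sqrt{1+|a|^2}},\qquad \frac{\ii\bar a\,G}{\sqrt{1+|a|^2}},\qquad\text{where } a=\tr(GP)=\ip\psi{G\psi}.
\]
This does not change $\sum GPG^\star$. We obtain continuous functions $F_1,\dots,F_{2n^2}$ of $P$ and a constant $C_0$ with
\begin{equation}\label{form}
M=KP+PK^\star+\sum_rF_rPF_r^\star,\qquad \|F_r\|\le C_0,\qquad |\mathrm{Re}\ip\psi{F_r\psi}|\le1 .
\end{equation}
The replacement was made for the last bound, whose left side could otherwise be of order $h$.

\smallskip
{\em Step 2: the process.} We use small jumps of homodyne type \cite{WM}. The freedom to let their phases depend on the state is familiar from Ref.~\cite{WD}. Put
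\[
\delta=\frac1{2(2+C_0^2)\,h},\qquad \chi_{r\pm}=\psi\pm\delta F_r\psi,\qquad N_{r\pm}=\ip{\chi_{r\pm}}{\chi_{r\pm}} .
\]
By (\ref{form}) and $\delta h\le1$,
\begin{equation}\label{norm}
|N_{r\pm}-1|\le2\delta+\delta^2C_0^2h\le(2+C_0^2)\,\delta\le\half .
\end{equation}
So $P_{r\pm}=\chi_{r\pm}\chi_{r\pm}^\star/N_{r\pm}$ belongs to $\pr$.

\begin{algorithm}
In the state $(P,\alpha)$, move along
\[
\dot P=KP+PK^\star-\tr(KP+PK^\star)\,P .
\]
For each $r$ and each sign, jump to $(P_{r\pm},\alpha)$ at rate $N_{r\pm}/(2\delta^2)$. For each $\beta\ne\alpha$ with $\lambda_{\beta\alpha}>0$, jump at rate $\lambda_{\beta\alpha}$ to $(Q,\beta)$, where $Q$ has law $\pi_\rho$ with $\rho=L_{\beta\alpha}P/\lambda_{\beta\alpha}$.
\end{algorithm}

The flow is induced by $\dot\psi=K\psi-\mathrm{Re}\ip\psi{K\psi}\,\psi$, so it is a local flow on $\pr$. Along it $\dot h\le Ch^2$. By (\ref{norm}) the total jump rate lies between two positive multiples of $h^2$. If a flow line escapes in finite time, then $h\to\infty$ and therefore $\int h^2dt=\infty$. A jump then occurs before the escape with probability one. The process is thus defined up to the limit of its jump times.

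Let $\cG$ be its Markov generator. We have
\[
\sum_\pm\frac{N_{r\pm}}{2\delta^2}\,(P_{r\pm}-P)=F_rPF_r^\star-\tr(F_rPF_r^\star)\,P .
\]
So the flow and the small jumps together contribute $M-(\tr M)P=M$ to the drift of the $\alpha$ component. Adding the classical jumps we find, for the coordinate function $x$,
\begin{equation}\label{gen}
\cG x=Lx .
\end{equation}

{\em Step 3: no explosion and no loss of mean.} Eq.~(\ref{gen}) alone gives only a local martingale. We use $h^2$ as a Lyapunov function. From $\big||\chi_{r\pm}|^2-h\big|\le C\delta h$ and (\ref{norm}) we get
\[
|h(P_{r\pm})-h|\le C\delta h ,
\]
while the rate of this jump is at most $\delta^{-2}$. The classical jumps have bounded rates, and by Lemma \ref{split} they change $h$ by at most $Ch$. Also $|\cG h|=|h(Lx)|\le Ch$. Hence
\[
\cG(h^2)=2h\,\cG h+\sum_{\rm jumps}(\text{rate})\,(\text{change of }h)^2\le Ch^2 .
\]
Let $\sigma_R=\inf\{t:h(x_t)>R\}$, with $R>h(x)$. Up to $\sigma_R$ the rates are bounded and $h\le CR$, so Dynkin's formula \cite{Da} applies. With Gronwall's inequality it gives
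\[
\EE_x\,h(x_{t\wedge\sigma_R})^2\le e^{Ct}h(x)^2 .
\]
Thus $\PP_x(\sigma_R\le t)\to0$ as $R\to\infty$, and there is no explosion. Fatou's lemma gives the moment bound in (ii). The variables $x_{t\wedge\sigma_R}$ are bounded in $L^2$, so we may let $R\to\infty$ in
\[
\EE_x\,x_{t\wedge\sigma_R}=x+\EE_x\int_0^{t\wedge\sigma_R}Lx_s\,ds .
\]
The limit is a linear integral equation whose only solution is $\EE_x\,x_t=e^{tL}x$. $\Box$

\medskip
Consider now a general Lindblad generator, with $H_\alpha=H_\alpha^\star$ and finitely many arbitrary operators $g_{\beta\alpha j}$:
\begin{equation}\label{lind}
(L\rho)_\alpha=-\ii[H_\alpha,\rho_\alpha]+\sum_{\beta,j}g_{\alpha\beta j}\,\rho_\beta\,g_{\alpha\beta j}^\star-\half\{\Lambda_\alpha,\rho_\alpha\},\qquad
\Lambda_\alpha=\sum_{\beta,j}g_{\beta\alpha j}^\star g_{\beta\alpha j}.
\end{equation}

\begin{cor}\label{cor}
The generator (\ref{lind}) has an unravelling, and then a piecewise deterministic one, if and only if for each $\beta\ne\alpha$ either all $g_{\beta\alpha j}$ vanish or $\sum_jg_{\beta\alpha j}^\star g_{\beta\alpha j}$ is a strictly positive multiple of $I$. In particular, every Lindblad generator without classical variables has a piecewise deterministic unravelling on $\pr$.
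\end{cor}
\pf If $P=\psi\psi^\star$ and $P\phi=0$, then $\ip\phi{(L_{\alpha\alpha}P)\phi}=\sum_j|\ip\phi{g_{\alpha\alpha j}\psi}|^2$. So (a) always holds. For $\beta\neq\alpha$ we have $L_{\beta\alpha}P=\sum_jg_{\beta\alpha j}Pg_{\beta\alpha j}^\star$, a sum of terms $\succeq0$, so (b) is the stated condition. $\Box$

\medskip
Theorem 2 of Ref.~\cite{J} concerns (\ref{lind}) with $H_\alpha=0$, no diagonal jump operators, and one operator $g_{\beta\alpha}$ preserving $V_+$ for each $\beta\ne\alpha$. By Corollary \ref{cor}, a process with the right mean exists exactly when each non-zero $g_{\beta\alpha}$ is a multiple of a unitary. The obstruction can be seen by hand. In $V_{(1,1)}$ take $\cS=\{0,1\}$, $g_{10}=\mathrm{diag}(1,0)$ and $g_{01}=0$. Start from $\alpha=0$ and $\psi=(\cosh r,\sinh r)$, $r\ne0$. The semigroup assigns to $\alpha_t=0$ the weight $e^{-t}\cosh^2r-\sinh^2r$, which is negative for large $t$.

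The process in Theorem \ref{main} depends on choices such as $J$, and we do not claim uniqueness. Its rates are unbounded, and in general they must be. Let $\cS$ have one element, and let a PDP unravelling have rates at most $\kappa$. We have $\tr(PQ)\ge0$ on $\pr$, and $\tr(P\dot P)=0$ along any flow. The paths without jumps therefore give $\tr(P\,e^{tL}P)\ge e^{-\kappa t}(1+o(t))$, that is, $\kappa\ge-\tr(P\,LP)$. In $V_{(2,1)}$, with $H=0$, the single jump operator $\mathrm{diag}(1,-1,0)$ and $\psi=(2^{-1/2}\cosh r,\,2^{-1/2}\cosh r,\,\sinh r)$, the right side equals $\cosh^2r$, which is unbounded.

\section{Example: $V_{(1,l)}$ -- the hyperbolic ball}
From now on $k=1$. The orthogonal complement of a positive vector is then negative definite, and $\pr$ is complex hyperbolic space. Its distance $d$ is given by $\cosh d(\psi\psi^\star,\phi\phi^\star)=|\ip\psi\phi|$. If $\psi,\phi$ are positive vectors, not necessarily normalized, that represent $P,Q\in\pr$, we put
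\[
w(\psi,\phi)=\big(|\ip\psi\phi|^2-\ip\psi\psi\ip\phi\phi\big)^{1/2},\qquad
D(P,Q)=\sinh d(P,Q)=\frac{w(\psi,\phi)}{\sqrt{\ip\psi\psi\ip\phi\phi}} .
\]
Thus $-w^2$ is a Gram determinant. It will play the part that the exterior square plays in Ref.~\cite{BFPP1}.

\subsection{Focusing operators}
\begin{defn}
An operator $g$ is {\em focusing} if $\ip{g\psi}{g\psi}>0$ for all non-zero $\psi\in V_+$.
\end{defn}
The fuzzy projections $g=\half(I+\epsilon J')$ of Ref.~\cite{J}, with $J'\in{\mathcal J}(V)$ and $\epsilon>0$, are focusing, because $4g^\star g=(1+\epsilon^2)I+2\epsilon J'$.

Fix $H=H^\star$ and focusing operators $g_1,\dots,g_N$, $N\ge1$. For $P=\psi\psi^\star\in\pr$ put
\[
\Lambda=\sum_ig_i^\star g_i,\qquad \psi_t=e^{t(-\ii H-\Lambda/2)}\psi,\qquad
\lambda_i(P)=\ip{g_i\psi}{g_i\psi},\qquad f_i(P)=\frac{g_iPg_i^\star}{\lambda_i(P)} .
\]
By compactness there is $c>0$ such that
\begin{equation}\label{foc}
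\ip{g_i\psi}{g_i\psi}\ge c|\psi|^2\qquad(\psi\in V_+,\ 1\le i\le N).
\end{equation}
Choose $R_0>1$ with $\|g_i\|^2\le cR_0$ for all $i$. Every $f_i$ maps $\pr$ into the compact set $\cK=\{h\le R_0\}$. Let $q=(1-1/R_0)^{1/2}\in(0,1)$.

\begin{lem}\label{plane}
Let $P=\psi\psi^\star$ and $Q=\phi\phi^\star$ be distinct points of $\pr$. There are numbers $a_i>b_i\ge0$ such that
\begin{enumerate}
\item[(i)] $b_i\le qa_i$, $\ a_i^2-b_i^2\ge c$, and $\lambda_i(P),\lambda_i(Q)\ge a_i^2$;
\item[(ii)] $|\log\lambda_i(P)-\log\lambda_i(Q)|\le2D(P,Q)$;
\item[(iii)] $D(f_i(P),f_i(Q))=a_ib_i\,D(P,Q)/\sqrt{\lambda_i(P)\lambda_i(Q)}\le qD(P,Q)$;
\item[(iv)] $\frac{d}{dt}\log w(\psi_t,\phi_t)\big|_{t=0}=-\half\sum_i(a_i^2+b_i^2)$.
\end{enumerate}
\end{lem}
\pf Let $U$ be the span of $\psi$ and $\phi$, and let $g=g_i$. By (\ref{foc}), $\ip{gu}{gu}$ attains a minimum $a_i^2$ on $\{u\in U:\ip uu=1\}$. Let $u$ be a minimizer, and take $v\in U$ with $\ip uv=0$, $\ip vv=-1$. The first variation gives $\ip{gu}{gv}=0$. As $gu$ is positive and $k=1$, we can write $\ip{gv}{gv}=-b_i^2$. Averaging (\ref{foc}) over the null vectors $u\pm v$ gives
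\[
a_i^2-b_i^2\ge c|u|^2\ge\max(c,\,a_i^2/R_0),
\]
which proves (i). For $X\in\pr$ with range in $U$, expansion in the basis $u,v$ gives
\[
\lambda_i(X)=\half(a_i^2+b_i^2)+\half(a_i^2-b_i^2)\cosh\big(2d(X,uu^\star)\big).
\]
The logarithm of this expression is $2$-Lipschitz for $d$, and $d\le D$. This proves (ii).

On $U$, the form $\ip{g\,\cdot}{g\,\cdot}$ has eigenvalues $a_i^2,b_i^2$ relative to $\ip\cdot\cdot$. Hence $w(g\psi,g\phi)=a_ib_i\,w(\psi,\phi)$, and (iii) follows with the help of (i). Finally, the Gram matrix of $\psi_t,\phi_t$ has as its derivative at $t=0$ the matrix of the form $-\ip{\cdot}{\Lambda\,\cdot}$. The logarithmic derivative of its determinant is therefore $-\sum_i(a_i^2+b_i^2)$, which is (iv). $\Box$

\subsection{The disk model}\label{model}
The model of Ref.~\cite{J} has $l=1$, $H=0$ and $g_i=N^{-1/2}(I+\epsilon J_i)$, with $J_i\in{\mathcal J}(V)$ and $\epsilon>0$. As shown there, $\sum J_i=N\kappa J$ for some $\kappa>0$ and some $J\in{\mathcal J}(V)$, the centroid. Take a basis in which both $J$ and the form are $\mathrm{diag}(1,-1)$. The ratio $z$ of the second coordinate of $\psi$ to the first identifies $\pr$ with the unit disk.

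Since $\Lambda=(1+\epsilon^2)I+2\epsilon\kappa J$, the motion $\psi_t$ becomes $z\mapsto e^{\omega t}z$, with $\omega=2\epsilon\kappa$. Let $z_i$ represent the positive eigenspace of $J_i$. Conjugating $J_i$ to $J$ we find
\begin{equation}\label{mob}
f_i(z)=m_i\big(s\,m_i^{-1}(z)\big),\qquad m_i(z)=\frac{z+z_i}{1+\bar z_iz},\qquad s=\frac{1-\epsilon}{1+\epsilon}.
\end{equation}
For $\epsilon\ne1$ these are M\"obius maps that send the closed disk into the open one. If moreover $z_i\ne0$, then $f_i$ preserves the extended line ${\mathbb R}z_i$, and $f_i(0)=(1-s)z_i/(1-s|z_i|^2)\ne0$.

\section{The invariant measure and the attractor on $\pr$}
Let $\tau(P)\le\infty$ be the first zero of $S_P(t)=\ip{\psi_t}{\psi_t}$, and redefine $S_P(t)=0$ for $t\ge\tau(P)$. For $t<\tau(P)$ let $\Phi_tP=\psi_t\psi_t^\star/S_P(t)$. Then
\[
S_P(t)=\exp\Big(-\int_0^t\sum_i\lambda_i(\Phi_rP)\,dr\Big)\le e^{-ct}.
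\]
The following is the algorithm of Ref.~\cite{J}, with a Hamiltonian added.

\begin{algorithm}\label{std}
From $P$, move along $\Phi_tP$ until a random time $T$ with $\PP(T>t)=S_P(t)$. Choose $i$ with probability proportional to $\lambda_i(\Phi_TP)$, jump to $f_i(\Phi_TP)$, and repeat.
\end{algorithm}
We write $P_t$ for this process, $Z_j$ for its state after the $j$-th jump, and $\Pi$ for the transition kernel of the chain $(Z_j)$.

\begin{lem}\label{escape}
Let $y_t=1/h(\Phi_tP)$. There is $y_*\in(0,1/R_0)$, independent of $P$, such that $\dot y_t\le-c/2$ whenever $y_t\le y_*$. Moreover, $\tau(P)<\infty$ for all $P\in\pr$ with at most one exception.
\end{lem}
\pf We have $y_t=\ip{\psi_t}{\psi_t}/|\psi_t|^2$, so
\begin{equation}\label{ydot}
\dot y_t=-\ip{\psi_t}{\Lambda\psi_t}/|\psi_t|^2+O(y_t)
\end{equation}
uniformly in $P$. The first claim follows from (\ref{foc}). It implies that a flow line with $\tau=\infty$ stays in the compact set $\{h\le1/y_*\}$. For $P\ne Q$, Lemma \ref{plane} applied at $\Phi_tP,\Phi_tQ$ gives
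\[
\frac d{dt}\log D(\Phi_tP,\Phi_tQ)=\half\sum_i\big(\lambda_i(\Phi_tP)+\lambda_i(\Phi_tQ)-a_i^2-b_i^2\big)\ge c/2 .
\]
So two such flow lines cannot both stay in a compact set. $\Box$

\medskip
This explains how positive probabilities can coexist with a wrong mean. Let $L$ be the Lindblad generator with data $H,g_i$ and no classical variables. The Dyson series writes $e^{tL}P$ as an integral of terms $XPX^\star\succeq0$ over jump histories, where $X$ is the corresponding product of jump operators and exponentials. PDP Algorithm \ref{std} gives a history the density $\tr(XPX^\star)$ if its vector stays positive throughout, and never produces the other histories. Hence $\EE_P\,P_t$ is only a part of the series, and
\[
e^{tL}P-\EE_P\,P_t\succeq\psi_t\psi_t^\star\ne0\qquad\text{for }t\ge\tau(P).
\]
We therefore study the process directly, without the master equation.

\begin{thm}\label{erg}
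Let $V=V_{(1,l)}$, let $H$ be symmetric and let $g_1,\dots,g_N$ be focusing.
\begin{enumerate}
\item[(i)] $\Pi$ has exactly one invariant probability measure $\mu$. Its support $A$ is compact. There are $C$ and $\gamma<1$ such that
\[
|\Pi^jf(P)-\mu(f)|\le C\gamma^j\,\mathrm{Lip}_d(f)\qquad(P\in\pr,\ j\ge1)
\]
for all Lipschitz $f$. From every initial state, the set of limit points of $(Z_j)$ is almost surely $A$.
\item[(ii)] The process $P_t$ does not explode and has exactly one invariant probability measure, namely
\[
\nu(f)=\frac{\mu(\hat f)}{\mu(\hat1)},\qquad \hat f(P)=\int_0^{\tau(P)}S_P(t)\,f(\Phi_tP)\,dt .
\]
For bounded continuous $f$ and every initial state, $t^{-1}\int_0^tf(P_r)\,dr\to\nu(f)$ almost surely.
\item[(iii)] Unless $\mu$ is a point mass, $R^2\,\nu(h>R)$ has a finite, strictly positive limit as $R\to\infty$.
\end{enumerate}
\end{thm}

\pf (i) We couple one step of the chain from two points $P\ne Q$. Equal points are moved together. Write $D=D(P,Q)$, $D_t=D(\Phi_tP,\Phi_tQ)$, $w_t=w(\psi_t,\phi_t)$, $\lambda_i=\lambda_i(\Phi_tP)$ and $\lambda_i'=\lambda_i(\Phi_tQ)$. Let both copies jump by $f_i$ at rate $\min(\lambda_i,\lambda_i')$. Let the copy with the larger rate jump by $f_i$ alone at rate $|\lambda_i-\lambda_i'|$, in which case the other continues independently to its own first jump. The post-jump states $P',Q'$ have laws $\Pi(P,\cdot)$ and $\Pi(Q,\cdot)$.

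Let $T$ be the time of the first jump of either copy, and let $\mathcal B$ be the event that this jump is common. The function
\[
S(t)=\PP(T>t)=\exp\Big(-\int_0^t\sum_i\max(\lambda_i,\lambda_i')\Big)\le\sqrt{S_P(t)S_Q(t)}
\]
decreases continuously from $1$ to $0$ as $t$ goes from $0$ to $\tau_*=\min(\tau(P),\tau(Q))$. So $S(T)$ is uniform on $(0,1)$.

Put $\theta=2q/(1+q^2)<1$. Since $b_i\le qa_i$, we have $a_ib_i\le\half\theta(a_i^2+b_i^2)$. Parts (iii) and (iv) of Lemma \ref{plane}, applied at time $t$, now give
\begin{align}
\EE[D(P',Q');\mathcal B]
&=\int_0^{\tau_*}\sum_i\frac{S(t)}{\sqrt{S_P(t)S_Q(t)}}\;\frac{\min(\lambda_i,\lambda_i')}{\sqrt{\lambda_i\lambda_i'}}\;a_ib_i\,w_t\,dt\notag\\
&\le\theta\int_0^{\tau_*}(-\dot w_t)\,dt\le\theta D .\label{contr}
\end{align}
Because $w_t\le w_0=D$, we also have $D_T\le D/S(T)$. By Lemma \ref{plane}(ii), $\PP(\mathcal B\mid T)\ge e^{-2D_T}$. Therefore
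\begin{equation}\label{dec}
\PP(\mathcal B^c)\le\int_0^1\min(1,2D/r)\,dr\le\int_0^1\sqrt{2D/r}\,dr\le3\sqrt D .
\end{equation}

We conclude by the method of the weak Harris theorem \cite{HMS}. Iterate the coupling, and put
\[
\eta=(1-\sqrt\theta)/6,\qquad \gamma_0=(1+\sqrt\theta)/2,\qquad \varrho=\min(1,\sqrt D/\eta).
\]
Let $\varrho_j$ be the value of $\varrho$ after $j$ steps. If $\varrho_0<1$, then (\ref{contr}), (\ref{dec}) and the Cauchy--Schwarz inequality give $\EE\varrho_1\le(\sqrt\theta+3\eta)\varrho_0=\gamma_0\varrho_0$. As $\varrho\le1$, it follows that $\varrho_j$ is a supermartingale from any initial pair.

The event $S(T)\ge\sqrt q$ has probability $1-\sqrt q$. On it $D_T\le D/\sqrt q$, and a common jump gives $D(P',Q')\le\sqrt q\,D$. Since $D$ is bounded on $\cK\times\cK$, this reduction has probability at least some $p>0$, uniformly on $\cK\times\cK$. Choose $j_0\ge1$ so that $j_0$ consecutive reductions force $\varrho\le\half$. Treating $\varrho_0<1$ and $\varrho_0=1$ separately, we get
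\[
\EE\varrho_{j_0}\le\max(\gamma_0,\,1-\half p^{j_0})\,\varrho_0\qquad\text{on }\cK\times\cK .
\]
On $\cK\times\cK$ we also have $d\le C\varrho$. Hence, for some $\gamma<1$,
\[
|\Pi^jf(P)-\Pi^jf(Q)|\le C\gamma^j\,\mathrm{Lip}_d(f)\,\varrho(P,Q)\qquad(P,Q\in\cK).
\]
In particular $\Pi$ is Feller on the compact set $\cK$, so it has an invariant probability measure $\mu$. Integrate over $Q$ with respect to $\mu$, and recall that $Z_1\in\cK$ from any start. This gives the stated convergence, and with it uniqueness.

For $f=d(\cdot,A)$ the numbers $\EE f(Z_j)$ are summable, so almost surely all limit points lie in $A$. Breiman's theorem \cite{Br} says that a Feller chain on a compact space with a unique invariant probability $\mu$ satisfies $j^{-1}\sum_{i\le j}f(Z_i)\to\mu(f)$ almost surely, for every continuous $f$ and every start. So every open set that meets $A$ is visited infinitely often.

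(ii) Let $f$ be bounded and continuous. For fixed $t$ the integrand of $\hat f$, extended by zero, is continuous in $P$. This is clear where $t<\tau(P)$. Elsewhere it follows because $S_P$ is monotone and tends to zero at $\tau(P)$. Since $S_P(t)\le e^{-ct}$, the function $\hat f$ is continuous and bounded.

Let $T_j$ be the jump times. The variables $\int_{T_j}^{T_{j+1}}f(P_r)\,dr-\hat f(Z_j)$ are martingale differences with bounded variances. Their averages tend to zero, and Breiman's theorem gives $j^{-1}\int_0^{T_j}f(P_r)\,dr\to\mu(\hat f)$. In particular $T_j/j\to\mu(\hat1)>0$. So there is no explosion, and the time averages tend to $\nu(f)$. By dominated convergence any invariant probability measure equals $\nu$.

Being unique, $\mu$ is ergodic. For the initial law $\mu$, Birkhoff's theorem extends the argument to bounded Borel $f$. Writing $U_r$ for the transition semigroup and taking expectations, we get $t^{-1}\int_0^t\mu(U_rf)\,dr\to\nu(f)$. The limit is unchanged when $f$ is replaced by $U_{r'}f$, so $\nu$ is invariant.

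(iii) Let $P\in\cK$, $R>1/y_*$, and let $f_R$ be the indicator of $\{h>R\}$. If $\tau(P)=\infty$, then $\hat f_R(P)=0$ by Lemma \ref{escape}. Otherwise $y_t$ crosses $y_*$ once, at a time when $|\psi_t|^2=S_P(t)/y_*\le1/y_*$. It then decreases to zero within time $2y_*/c$. During this time $|\psi_t|$ is bounded, uniformly in $P$. Using $y$ as the variable of integration,
\[
R^2\hat f_R(P)=R^2\int_0^{1/R}\frac{y\,|\psi_t|^2}{|\dot y|}\,dy .
\]
This is uniformly bounded, and by (\ref{ydot}) it tends to $|\psi_\tau|^4/(2\ip{\psi_\tau}{\Lambda\psi_\tau})>0$. Hence
\[
\lim_{R\to\infty}R^2\nu(h>R)=\frac1{2\mu(\hat1)}\int_{\{\tau<\infty\}}\frac{|\psi_\tau|^4}{\ip{\psi_\tau}{\Lambda\psi_\tau}}\,d\mu .
\]
If $\mu$ is not a point mass, then $\mu(\tau<\infty)>0$ by Lemma \ref{escape}. $\Box$

\medskip
The assumption $k=1$ cannot be dropped. With $H=0$ and the single operator $\half(I+\epsilon J)$, every pure state in the positive eigenspace of $J$ is stationary, so uniqueness fails for $k\ge2$.

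We return to the disk. That random jump times can create a density, and that a unique invariant measure of a non-singular kernel is of pure type, are known principles \cite{BH,BLMZ,CHW}. Here they can be applied directly.

\begin{thm}\label{disk}
In the model of Section \ref{model}, suppose that $\epsilon\ne1$ and that the points $z_i$ do not all lie on one diameter.
\begin{enumerate}
\item[(i)] The measures $\mu$ and $\nu$ are absolutely continuous with respect to area. The attractor $A$ is the closure of its interior, and so has Hausdorff dimension $2$.
\item[(ii)] If one of the $z_i$ is the centroid $0$, then $A$ is a finite union of M\"obius images of closed circular sectors.
\end{enumerate}
\end{thm}
\pf The function $\Pi d(\cdot,A)$ is continuous on $\cK$ and has $\mu$-integral zero, so it vanishes on $A$. For each $i$, the time of a first jump of type $i$ has a strictly positive density on $(0,\tau(z))$. As $A$ is closed, it follows that
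\begin{equation}\label{fwd}
f_i(rz)\in A\qquad\text{for all }i,\ z\in A,\ r\ge1\text{ with } r|z|\le1 .
\end{equation}

(i) Let $z\ne0$. Choose $i$ with $z_i\notin{\mathbb R}z$, and put $\zeta(t)=f_i(e^{\omega t}z)$. Suppose that $\mathrm{Im}(\dot\zeta\bar\zeta)$ vanishes on all of $(0,\tau(z))$. Then $f_i$ maps the extended line ${\mathbb R}z$ onto a line through $0$. That line contains $f_i(0)\neq0$, so it is ${\mathbb R}z_i$. But $f_i$ is a bijection preserving ${\mathbb R}z_i$, so ${\mathbb R}z={\mathbb R}z_i$, a contradiction.

After two jumps of type $i$ with waiting times $t_1,t_2$ the chain is at $f_i(e^{\omega t_2}\zeta(t_1))$. This function of $(t_1,t_2)$ is a local diffeomorphism wherever $\mathrm{Im}(\dot\zeta\bar\zeta)(t_1)\ne0$, and the admissible pairs of times have a positive joint density. So $\Pi^2(z,\cdot)$ has a non-zero absolutely continuous part for every $z\ne0$. Since some $f_i(0)\ne0$, the measure $\mu$ is not concentrated at $0$. Hence $\mu=\mu\Pi^2$ has a non-zero absolutely continuous part $\mu_{ac}$. By (\ref{fwd}) the same local diffeomorphism, for a non-zero $z\in A$, shows that the interior $O$ of $A$ is non-empty. Thus $\mu(O)>0$.

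Each map $z\mapsto f_i(e^{\omega t}z)$ is M\"obius, so $\Pi$ preserves absolute continuity. Therefore $\mu_{ac}\Pi\le\mu_{ac}$. The two sides have the same mass, so $\mu_{ac}$ is invariant, and uniqueness gives $\mu=\mu_{ac}$. The formula for $\nu$ shows that it too is absolutely continuous. The same maps are open, so (\ref{fwd}) gives $\Pi(z,O)=1$ for $z\in O$. Then $\mu|_O$ is invariant as well. Hence $\mu(O)=1$ and $A=\overline O$.

(ii) Let $\Theta$ be the closure of $\{z/|z|:0\ne z\in A\}$, and let $\Sigma=\{r\xi:0\le r\le1,\ \xi\in\Theta\}$. We claim that
\begin{equation}\label{att}
A=\bigcup_if_i(\Sigma).
\end{equation}
Flow lines starting in $A$ stay in $\Sigma$, so $\mu=\mu\Pi$ is carried by the right side, which is compact. Conversely, by (\ref{mob}) one of the jumps is $z\mapsto sz$, with $0<|s|<1$. So $z\in A$ implies $s^{2j}z\in A$ for all $j$. Applying (\ref{fwd}) to these points and taking closures gives the other inclusion.

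Let $z_i\ne0$. The set $\Sigma$ is star-shaped about $0$, and $f_i^{-1}(0)\ne0$. So $\Sigma\setminus\{f_i^{-1}(0)\}$ is a union of at most two connected sets: a star-shaped one and the outer part of one radius. The closure $\Theta_i$ of the set of directions of $f_i(\Sigma)\setminus\{0\}$ is therefore a union of at most two closed arcs. Here points and the whole circle count as arcs.

Let $\Theta'$ be the union of the sets $\Theta_i$ and $(\mathrm{sign}\,s)\Theta_i$ over all $i$ with $z_i\ne0$. Then $\Theta'\subset\Theta$, by (\ref{att}) and $sA\subset A$. Form $\Sigma'\subset\Sigma$ from $\Theta'$ as $\Sigma$ was formed from $\Theta$. The closed set $\Sigma'$ is preserved by the flow and by every $f_i$. The chain started at $0$ never leaves it, so $A\subset\Sigma'$ by Theorem \ref{erg}(i). Hence $\Theta=\Theta'$ is a finite union of arcs, and $\Sigma$ is a finite union of sectors and radii. The radii contribute a closed nowhere dense set to (\ref{att}), and by (i) they can be omitted. $\Box$

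\medskip
Both assumptions are needed. For $\epsilon=1$ the attractor is the finite set $\{z_i\}$, and a diameter containing all the $z_i$ is invariant and carries $\mu$. Part (i) covers the two cases plotted in Ref.~\cite{J}, with $33$ points of a tiling and $\epsilon=0.75$ or $1.75$. Part (ii) applies, for example, to any odd number of distinct points that are symmetric under $z\mapsto-z$ and not on one diameter.

\end{document}
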